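# The leading term of the Yang–Mills free energy: a short proof by cutting and doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee determined the leading term of the free energy of $U(N)$ lattice gauge theory as the volume tends to infinity and the coupling tends to zero, at unrelated rates. We give a short, self-contained proof of his theorem, for all $N$ and all dimensions. After division by a power of the one-plaquette integral, the partition function is submultiplicative when a box is cut, and supermultiplicative when a box is doubled by reflection. These two inequalities compare any two cubes uniformly in the coupling. The theorem then follows from Laplace's method on a fixed cube.

## 1. Introduction

### The theorem

Fix $d\ge2$ and $N\ge1$. Let $G=U(N)$ and $D=\dim G=N^2$. Integrals over $G$ and its powers are taken with respect to Haar probability measure. With $\|\cdot\|$ the Hilbert–Schmidt norm, put
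$$\phi(U)=\operatorname{Re}\operatorname{Tr}(I-U)=\tfrac12\|I-U\|^2 .$$

A *box* $\Lambda\subset\mathbb Z^d$ is a product of $d$ nonempty finite intervals of integers. An interval may be a single point, so a face of a box is again a box. Let $E(\Lambda)$ be the set of nearest-neighbour edges of $\Lambda$, and $P(\Lambda)$ its set of plaquettes (unit squares).

A configuration has one variable $U(x,y)\in G$ for each edge, with $U(y,x)=U(x,y)^{-1}$. Let $U_p$ be the ordered product of the four variables around the plaquette $p$. Since $\phi$ is invariant under conjugation and inversion, $\phi(U_p)$ does not depend on the starting vertex or the orientation. For $\beta=g_0^{-2}>0$, where $g_0$ is the coupling strength, define
$$S_\Lambda(U)=\sum_{p\in P(\Lambda)}\phi(U_p),\qquad Z(\Lambda)=\int e^{-\beta S_\Lambda(U)}\,dU .$$
The free energy per site of the cube $B_n=\{0,\dots,n-1\}^d$ is $F_n(\beta)=n^{-d}\log Z(B_n)$.

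Let $E_n^0$ be the set of edges $(x,x+e_j)$ of $B_n$ such that $x_k=0$ for all $k>j$. Let $E_n^1$ be the set of the remaining edges $(x,x+e_j)$ of $B_n$. Extend $t\in\mathbb R^{E_n^1}$ by zero on $E_n^0$, set $t(y,x)=-t(x,y)$, and let $t_p$ be the sum of $t$ around $p$. We identify the quadratic form
$$M_n^0(t)=\sum_{p\in P(B_n)}t_p^2$$
with its symmetric matrix, and put $K_{n,d}=-\dfrac{\log\det M_n^0}{2n^d}$.

**Theorem 1** (Chatterjee [3, Theorem 2.1]). *The limit $K_d=\lim_{n\to\infty}K_{n,d}$ exists and is finite. As $n\to\infty$ and $\beta\to\infty$, with no relation between them,*
$$F_n(\beta)+\frac12\Big(d-1-\frac dn+\frac1{n^d}\Big)N^2\log\beta\ \longrightarrow\ (d-1)\log\frac{\prod_{j=1}^{N-1}j!}{(2\pi)^{N/2}}+N^2K_d .$$

### Previous work

The only proof of the full theorem that I know is the original one [3, Sections 6–17]. In it, comparing a large cube with a cube of side $m$ costs $O(m^{-1}\log\beta)$ in the upper bound and $O(m^{-1}\beta)$ in the lower bound. So $m$ must grow with $\beta$, and the Gaussian approximation must be controlled on cubes of side up to $\beta^2$. This requires a priori bounds on the action, discrete Poincaré inequalities, and small-ball estimates for lattice Maxwell theory with boundary conditions. The existence of $K_d$ takes a separate argument.

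Brennecke [1] later computed
$$K_d=-\frac{d-2}{2}\int_{[0,1]^d}\log\sum_{k=1}^d2(1-\cos2\pi x_k)\,dx .$$
His argument also reproves the existence of $K_d$, but it concerns only the Gaussian theory.

Faria da Veiga and O'Carroll [4] used single-variable integrals to bound the renormalized free energy above and below, uniformly in the volume and in small coupling. Their bounds give subsequential limits but do not identify them.

### What is new

Define
$$z=z(\beta)=\int_Ge^{-\beta\phi(U)}\,dU,\qquad r(\Lambda)=|E(\Lambda)|-|\Lambda|+1,\qquad W(\Lambda)=\frac{Z(\Lambda)}{z^{\,r(\Lambda)}},$$
and
$$f_n(\beta)=-\frac{\log W(B_n)}{n^d},\qquad \rho_n=\Big(1-\frac1n\Big)^d .$$
The new ingredient is the following inequality, whose constants do not depend on $\beta$.

**Theorem 2.** *For all $\beta>0$ and all $m,n\ge2$,*
$$0\le\rho_n\,f_m(\beta)\le f_n(\beta)\le\rho_m^{-1}f_m(\beta).\tag{1}$$

This lets us keep $m$ fixed while $n$ and $\beta$ tend to infinity. None of the estimates listed above is then needed, and the existence of $K_d$ follows from the same inequality. The proof also applies to every closed subgroup of $U(N)$ of positive dimension, and it gives a finite-volume error bound uniform in $\beta$ (Section 5).

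The individual tools are known. Lemma 3 sharpens the plaquette-dropping argument of [3, Lemma 17.3], and its consequence $W\le1$ is a bound of the type in [4]. Lemma 4 is the simplest case of reflection positivity; see [7] and [6, Chapter 10]. Reflection symmetry has long been used to bound entropies of lattice models from both sides [2, 5]. The axial gauge, the induction in Lemma 5, and the use of Weyl's formula follow [3].

No result of these papers is assumed. Beyond basic facts about Haar measure and the exponential map, we use only Weyl's integration formula and the orthogonality of Hermite polynomials. Both are stated in the proof of Lemma 6.

## 2. Cutting and doubling

In this section $\beta$ is fixed and $w=e^{-\beta\phi}$, so that $0<w\le1$ and $\int_G w=z$.

**Lemma 3 (cutting).** *Suppose a box $\Lambda$ is cut into two boxes $\Lambda_1=\Lambda\cap\{x_i\le a\}$ and $\Lambda_2=\Lambda\cap\{x_i\ge a+1\}$, where $a\in\mathbb Z$. Then*
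$$W(\Lambda)\le W(\Lambda_1)\,W(\Lambda_2).$$
*Consequently $W(\Lambda)\le1$ for every box $\Lambda$.*

*Proof.* Let $\Sigma=\Lambda\cap\{x_i=a\}$. The edges crossing the cut are $b_x=(x,x+e_i)$ for $x\in\Sigma$. Hence
$$r(\Lambda)=r(\Lambda_1)+r(\Lambda_2)+|\Sigma|-1 .$$
The plaquettes crossing the cut correspond to the edges $\{x,y\}$ of $\Sigma$. The plaquette corresponding to $\{x,y\}$ contains exactly two crossing edges, $b_x$ and $b_y$.

Choose a spanning tree of $\Sigma$. In $Z(\Lambda)=\int\prod_pw(U_p)\,dU$, delete the factors of those crossing plaquettes that do not correspond to tree edges. Since $w\le1$, this can only increase the integral.

If $x$ is a leaf of the tree, then $U(b_x)$ now occurs in exactly one factor. That factor has the form $w(gU(b_x)^{\pm1}h)$, where $g$ and $h$ do not involve $U(b_x)$. By invariance of Haar measure, its integral over $U(b_x)$ is $z$. Remove the leaf and repeat. After $|\Sigma|-1$ steps no crossing plaquette remains, so
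$$Z(\Lambda)\le z^{|\Sigma|-1}Z(\Lambda_1)Z(\Lambda_2).$$
Dividing by $z^{r(\Lambda)}$ gives the first claim. For the second, cut repeatedly down to single vertices, for which $Z=1$ and $r=0$. ∎

**Lemma 4 (doubling).** *Let $\Lambda$ be a box, let $a=\max_{x\in\Lambda}x_i$, and let $R$ be the reflection in the hyperplane $\{x_i=a\}$. Then*
$$W(\Lambda\cup R\Lambda)\ge W(\Lambda)^2 .$$

*Proof.* Let $\Sigma=\Lambda\cap R\Lambda$ be the common face. Every vertex, edge and plaquette of $\Lambda\cup R\Lambda$ lies in $\Lambda$ or in $R\Lambda$, and it lies in both exactly when it lies in $\Sigma$. In particular,
$$2r(\Lambda)=r(\Sigma)+r(\Lambda\cup R\Lambda).$$

Fix a configuration $V$ on $\Sigma$. Let $\psi(V)$ be the integral of $\prod_{p\in P(\Lambda)\setminus P(\Sigma)}w(U_p)$ over the variables on $E(\Lambda)\setminus E(\Sigma)$, with $U=V$ on $E(\Sigma)$. The corresponding integral for $R\Lambda$ also equals $\psi(V)$. Indeed, the substitution $U'(x,y)=U(Rx,Ry)$ fixes $V$, preserves Haar measure, and satisfies $w(U'_p)=w(U_{Rp})$.

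With $d\nu=e^{-\beta S_\Sigma(V)}dV$, the Cauchy–Schwarz inequality gives
$$Z(\Lambda)^2=\Big(\int\psi\,d\nu\Big)^2\le\int d\nu\int\psi^2\,d\nu=Z(\Sigma)\,Z(\Lambda\cup R\Lambda).$$
Dividing by $z^{2r(\Lambda)}$ gives $W(\Lambda)^2\le W(\Sigma)\,W(\Lambda\cup R\Lambda)$. Finally, $W(\Sigma)\le1$ by Lemma 3. ∎

**Proof of Theorem 2.** Let $L=2^k(m-1)+1$. Doubling turns a side with $\ell$ vertices into a side with $2\ell-1$ vertices. So $k$ doublings in each of the $d$ directions turn $B_m$ into $B_L$.

On the other hand, successive cuts divide $B_L$ into $\lfloor L/n\rfloor^d$ translates of $B_n$ and some leftover boxes, each of which has $W\le1$. Lemmas 4 and 3 therefore give
$$W(B_m)^{2^{kd}}\le W(B_L)\le W(B_n)^{\lfloor L/n\rfloor^d}.$$
Taking logarithms,
$$\big(2^{-k}n\lfloor L/n\rfloor\big)^d f_n\le m^df_m .$$
As $k\to\infty$ this becomes $(m-1)^df_n\le m^df_m$, which is the last inequality in (1). Exchanging $m$ and $n$ gives the middle inequality. The first holds because $W\le1$. ∎

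## 3. A fixed cube

We first recall Laplace's method. Give the Lie algebra $\mathfrak g$ of $G$ the inner product $\operatorname{Re}\operatorname{Tr}(A^*B)$. The exponential map is a chart near $I$. In this chart Haar measure has a continuous density with respect to Lebesgue measure on $\mathfrak g$, with some value $c>0$ at $0$.

Let $H:G^q\to[0,\infty)$ be continuous and vanish only at $(I,\dots,I)$. Suppose that
$$H(e^{A_1},\dots,e^{A_q})=\tfrac12\langle A,QA\rangle+O(\|A\|^3),$$
where $Q$ is positive definite on $\mathfrak g^q$. Then
$$\lim_{\beta\to\infty}\beta^{qD/2}\int_{G^q}e^{-\beta H}=\big(c\,(2\pi)^{D/2}\big)^q(\det Q)^{-1/2}.\tag{2}$$
To see this, choose a small open ball about $0$ in the chart on which $H\ge\varepsilon\|A\|^2$ for some $\varepsilon>0$. Outside this ball $H$ has a positive minimum by compactness, so that region contributes an exponentially small amount. Inside the ball, substitute $A=X/\sqrt\beta$ and use dominated convergence.

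**Lemma 5.** *For each fixed $n\ge2$, the form $M_n^0$ is positive definite and*
$$\lim_{\beta\to\infty}f_n(\beta)=-DK_{n,d}.$$

*Proof.* *Gauge fixing.* Each vertex $y\ne0$ of $B_n$ is the upper endpoint of exactly one edge of $E_n^0$, namely $(y-e_j,y)$ with $j$ the largest index such that $y_j\neq0$. Thus $E_n^0$ is a spanning tree of $B_n$, and $|E_n^1|=r(B_n)$.

Fix the variables on the tree, and let $h_x$ be their ordered product along the tree path from $0$ to $x$. The configuration $U'(x,y)=h_xU(x,y)h_y^{-1}$ equals $I$ on the tree. It has the same action as $U$, since each $U'_p$ is conjugate to $U_p$. The map $U\mapsto U'$ preserves Haar measure on the variables in $E_n^1$. Therefore
$$Z(B_n)=\int_{G^{E_n^1}}e^{-\beta H},$$
where $H$ is $S_{B_n}$ with all tree variables set equal to $I$.

*The minimum is unique and nondegenerate.* Consider a configuration with values in any group, and suppose that all its tree variables and all its plaquette products equal the identity. We claim that every $U(x,x+e_j)$ is the identity, by induction on $x_1+\dots+x_d$.

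There is nothing to prove for tree edges. If $(x,x+e_j)\in E_n^1$, there is a largest index $k$ with $x_k\neq0$, and $k>j$. Put $y=x-e_k$. In the plaquette with vertices $y,\ y+e_j,\ x+e_j,\ x$, both sides parallel to $e_k$ belong to the tree. Hence $U(x,x+e_j)=U(y,y+e_j)$, which is the identity by induction.

For the group $G$, the claim says that $H$ vanishes only at $(I,\dots,I)$. For the group $(\mathbb R,+)$, it says that $M_n^0$ is positive definite.

*The Hessian.* Write $U(x,y)=e^{A(x,y)}$, with $A=0$ on the tree and $A(y,x)=-A(x,y)$. Then $U_p=I+A_p+O(\|A\|^2)$, where $A_p$ is the sum of $A$ around $p$. Let $t^1,\dots,t^D\in\mathbb R^{E_n^1}$ be the components of $A$ in an orthonormal basis of $\mathfrak g$. Then
$$H=\frac12\sum_p\|I-U_p\|^2=\frac12\sum_p\|A_p\|^2+O(\|A\|^3)=\frac12\sum_{s=1}^DM_n^0(t^s)+O(\|A\|^3).$$

So (2) applies to $Z(B_n)$, with $q=r(B_n)$ and $\det Q=(\det M_n^0)^D$. It also applies to $z$, with $q=1$ and $Q$ the identity. The powers of $\beta$, $c$ and $2\pi$ cancel in the ratio $Z(B_n)/z^{r(B_n)}$, which leaves
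$$W(B_n)\to(\det M_n^0)^{-D/2}.$$
Taking logarithms and dividing by $-n^d$ completes the proof. ∎

**Lemma 6.** *For $G=U(N)$,*
$$\lim_{\beta\to\infty}\beta^{N^2/2}z(\beta)=\frac{\prod_{j=1}^{N-1}j!}{(2\pi)^{N/2}}.$$

*Proof.* Weyl's integration formula [8] says that the unordered eigenvalue angles of a Haar unitary matrix have density $\frac1{N!(2\pi)^N}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2$ on $[-\pi,\pi]^N$. Hence
$$z=\frac1{N!\,(2\pi)^N}\int_{[-\pi,\pi]^N}e^{-\beta\sum_j(1-\cos\theta_j)}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2\,d\theta .$$
Substitute $\theta=u/\sqrt\beta$. The bounds $1-\cos\theta_j\ge2\theta_j^2/\pi^2$ and $|e^{i\theta_j}-e^{i\theta_k}|\le|\theta_j-\theta_k|$ justify dominated convergence, so
$$\beta^{N^2/2}z\to\frac1{N!\,(2\pi)^N}\int_{\mathbb R^N}e^{-|u|^2/2}\prod_{j<k}(u_k-u_j)^2\,du .$$
The monic Hermite polynomials $\mathrm{He}_j$ satisfy
$$\int_{\mathbb R}\mathrm{He}_j(s)\,\mathrm{He}_k(s)\,e^{-s^2/2}\,ds=\sqrt{2\pi}\,j!\,\delta_{jk}.$$
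Row operations on the Vandermonde determinant give $\prod_{j<k}(u_k-u_j)=\det(\mathrm{He}_{j-1}(u_k))_{j,k=1}^N$. Expand the square of this determinant and integrate. Only the $N!$ diagonal terms survive, and each equals $(2\pi)^{N/2}\prod_{j=0}^{N-1}j!$. ∎

## 4. Proof of Theorem 1

Put $a_n=-DK_{n,d}$. By Lemma 5, letting $\beta\to\infty$ in (1) gives
$$0\le a_n\le\rho_m^{-1}a_m\qquad(m,n\ge2).$$
So the sequence $(a_n)$ is bounded. Since $\rho_m\to1$, we also get $\limsup_na_n\le\liminf_ma_m$. Thus $K_d$ exists and is finite.

Now fix $m$ and let $n,\beta\to\infty$ in (1), in any manner. By Lemma 5 for the single cube $B_m$,
$$a_m\le\liminf_{n,\beta\to\infty}f_n(\beta)\le\limsup_{n,\beta\to\infty}f_n(\beta)\le\rho_m^{-1}a_m .$$
Letting $m\to\infty$ gives
$$\lim_{n,\beta\to\infty}f_n(\beta)=-DK_d.\tag{3}$$

By the definition of $f_n$,
$$F_n(\beta)+\frac{r(B_n)}{2n^d}\,D\log\beta=\frac{r(B_n)}{n^d}\log\big(\beta^{D/2}z(\beta)\big)-f_n(\beta).\tag{4}$$
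The cube $B_n$ has $dn^{d-1}(n-1)$ edges, so
$$\frac{r(B_n)}{n^d}=d-1-\frac dn+\frac1{n^d}.$$
Since $D=N^2$, the left side of (4) is the expression in Theorem 1. By Lemma 6 and (3), the right side converges to
$$(d-1)\log\frac{\prod_{j=1}^{N-1}j!}{(2\pi)^{N/2}}+N^2K_d .$$
This proves Theorem 1. ∎

## 5. Two by-products

**Corollary 7.** *Let $G$ be any closed subgroup of $U(N)$ of dimension $D\ge1$, for example $SU(N)$ with $N\ge2$. Define $z$, $F_n$ and $f_n$ as before, using Haar measure on $G$.*

*(a) The limit $c_G=\lim_{\beta\to\infty}\beta^{D/2}z(\beta)$ exists in $(0,\infty)$, and*
$$\lim_{n,\beta\to\infty}\Big(F_n(\beta)+\frac12\Big(d-1-\frac dn+\frac1{n^d}\Big)D\log\beta\Big)=(d-1)\log c_G+DK_d .$$

*(b) The limit $f(\beta)=\lim_{n\to\infty}f_n(\beta)$ exists for every $\beta>0$. There is a constant $C$, depending only on $G$ and $d$, such that*
$$0\le f(\beta)-f_n(\beta)\le\frac Cn\qquad\text{for all }\beta>0\text{ and }n\ge2 .$$

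*Proof.* The proofs of Theorem 2, Lemma 5 and (2)–(4) apply to $G$ without change. By (2), $c_G=c\,(2\pi)^{D/2}$. Part (a) now follows from (3) and (4).

For (b), fix $\beta$. By (1), the sequence $(f_n)$ is bounded and $\limsup_nf_n\le\liminf_mf_m$, so $f$ exists. Letting $m\to\infty$ in (1) gives $\rho_nf\le f_n\le f$. Taking $m=2$ and letting $n\to\infty$ gives $f\le2^df_2$. Hence
$$0\le f-f_n\le(1-\rho_n)f\le\frac{d\,2^d}{n}\,f_2 .$$
The function $f_2$ extends continuously to $\beta\in[0,\infty)$, and it has a finite limit at infinity by Lemma 5. It is therefore bounded. ∎

## References

1. C. Brennecke, *On the leading order term of the lattice Yang–Mills free energy*, arXiv:2511.07297 (2025).
2. N. J. Calkin and H. S. Wilf, *The number of independent sets in a grid graph*, SIAM J. Discrete Math. 11 (1998), 54–60.
3. S. Chatterjee, *The leading term of the Yang–Mills free energy*, J. Funct. Anal. 271 (2016), 2944–3005; arXiv:1602.01222.
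4. P. A. Faria da Veiga and M. O'Carroll, *On thermodynamic and ultraviolet stability of Yang–Mills*, arXiv:1903.09829 (2019).
5. S. Friedland, *On the entropy of $\mathbb Z^d$ subshifts of finite type*, Linear Algebra Appl. 252 (1997), 199–220.
6. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.
7. K. Osterwalder and E. Seiler, *Gauge field theories on a lattice*, Ann. Physics 110 (1978), 440–471.
8. H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
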